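# Short Proofs for the Epistemic Interpretation of Tensor Disjunction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Wang and Wang interpreted inquisitive logic with tensor in an epistemic logic of knowing how, and axiomatized that logic. They also introduced the "$k$ out of $n$" tensors $\otimes^k_n$, which add no expressive power but are not uniformly definable from the binary tensor when $1<k<n$. We give short, self-contained proofs of these results. The interpretation and the expressivity theorem come from one induction. Completeness is proved without a complexity measure for announcements and without assuming Fine's theorem on S5 with propositional quantifiers. Undefinability is a parity argument on four worlds.

## 1 Introduction

In team semantics, a set of worlds supports $\alpha\otimes\beta$ if it splits into a part supporting $\alpha$ and a part supporting $\beta$. Wang, Wang and Wang [12] read this condition through Medvedev's weak disjunction [9]: an agent holds a candidate answer to each of two questions, and knows that one of the answers is right. Asking for $k$ right answers among $n$ gives their general tensor $\otimes^k_n$. Their main result has four parts:

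- support coincides with knowing how (Theorem 6 below);
- general tensors add no expressive power (Theorem 7);
- the logic of knowing how with announcements and propositional quantifiers has a sound and complete proof system (Theorems 9 and 13);
- $\otimes^k_n$ is uniformly definable in inquisitive logic with tensor only for $k=1$ and $k=n$ (Theorem 16).

In [12], which builds on [11], the reduction axioms for knowing how are verified first. The agreement with support is derived from them, and the work is then repeated for general tensors. We begin instead with the set of worlds at which a given answer is right, and show that a state supports a formula exactly when it lies inside one such set. This is a semantic form of the inquisitive normal form [3], and our step for implication uses the same choice of function as [11]. Once it is proved first, the reduction axioms are just transcriptions of the support clauses.

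The completeness proof in [12] removes announcements by a nested induction on a rank, and then appeals to the completeness theorem of Fine [5] (see also Kaplan [8]). We replace the rank by a closure argument, and build the required model directly, without carrying out a quantifier elimination in the proof system. The two tools are classical: Henkin witnesses, and the back-and-forth counting argument for atomic Boolean algebras. The closest precedents for their use here are due to Holliday [6] and Ding [4], who apply the first-order theory of Boolean algebras to S5 with propositional quantifiers.

For undefinability we follow, as [12] does, the method of Ciardelli and Barbero [2]: find a small family of propositions closed under the available connectives. (See [1, 13] for related results.) The proof in [12] uses six worlds, a case analysis on four propositions, and a separate reduction of $\otimes^k_n$ to $\otimes^2_3$. We use propositions that only bound the size of a state. The connectives then become arithmetic operations that preserve even numbers, and one count handles all $k$ and $n$.

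Sections 2 and 3 recall the definitions of [12]. Section 4 treats interpretation and expressivity, Section 5 the proof system, and Section 6 uniform definability. Only Corollary 8, a transfer to dependence logic, relies on a result from the literature.

## 2 Preliminaries: Inquisitive Logic with General Tensors

Fix a countably infinite set $\mathbf P$ of letters. We write $\#X$ for the cardinality of $X$.

**Definition 1 (Propositional language).** Propositional formulae are given by
$$\alpha::=p\mid\bot\mid\alpha\land\alpha\mid\alpha\lor\alpha\mid\alpha\to\alpha\mid\otimes^k_n(\alpha_1,\dots,\alpha_n),$$
where $p\in\mathbf P$, $n\ge2$ and $1\le k\le n$. We abbreviate $\otimes^1_2(\alpha,\beta)$ to $\alpha\otimes\beta$, and define $\neg,\top,\leftrightarrow$ as usual. The fragment whose only tensor is $\otimes$ is called $\mathbf{PL}^\otimes$.

**Definition 2 (Support).** A *model* $\mathcal M=\langle W,V\rangle$ consists of a non-empty set $W$ and a map $V:\mathbf P\to\wp(W)$. For *states* $s\subseteq W$ put:

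| | iff |
|---|---|
| $s\Vdash p$ | $s\subseteq V(p)$ |
| $s\Vdash\bot$ | $s=\varnothing$ |
| $s\Vdash\alpha\land\beta$ | $s\Vdash\alpha$ and $s\Vdash\beta$ |
| $s\Vdash\alpha\lor\beta$ | $s\Vdash\alpha$ or $s\Vdash\beta$ |
| $s\Vdash\alpha\to\beta$ | every $t\subseteq s$ that supports $\alpha$ supports $\beta$ |
| $s\Vdash\otimes^k_n(\alpha_1,\dots,\alpha_n)$ | there are $t_i\subseteq s$ with $t_i\Vdash\alpha_i$ such that each $w\in s$ lies in $t_i$ for at least $k$ indices $i$ |

We write $\Gamma\Vdash\alpha$ if, in every model, each state supporting all of $\Gamma$ supports $\alpha$. Formulae are *equivalent* if they entail each other. The logics $\mathbf{InqB}^\otimes$ and $\mathbf{InqB}$ consist of the valid formulae of $\mathbf{PL}^\otimes$ and the valid tensor-free formulae, respectively.

## 3 The epistemic language

**Definition 3 (Resolutions).** Each propositional formula $\alpha$ has a finite non-empty set $S(\alpha)$ of *potential resolutions*. At a world $w$ of a model, it has a set $R(w,\alpha)\subseteq S(\alpha)$ of *actual* ones:

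| formula | potential resolutions | actual at $w$ iff |
|---|---|---|
| $p$ | $p$ alone | $w\in V(p)$ |
| $\bot$ | $\bot$ alone | never |
| $\alpha\land\beta$ | $(x,y)\in S(\alpha)\times S(\beta)$ | $x\in R(w,\alpha)$ and $y\in R(w,\beta)$ |
| $\alpha\lor\beta$ | $(x,0)$ with $x\in S(\alpha)$ | $x\in R(w,\alpha)$ |
| | $(y,1)$ with $y\in S(\beta)$ | $y\in R(w,\beta)$ |
| $\alpha\to\beta$ | $f:S(\alpha)\to S(\beta)$ | $f[R(w,\alpha)]\subseteq R(w,\beta)$ |
| $\otimes^k_n(\alpha_1,\dots,\alpha_n)$ | $(r_1,\dots,r_n)\in\prod_iS(\alpha_i)$ | $r_i\in R(w,\alpha_i)$ for at least $k$ indices $i$ |

Note that $R(w,\alpha)$ depends only on which letters of $\alpha$ are true at $w$.

**Definition 4 (Epistemic language and semantics).** With $\alpha$ propositional, let
$$\varphi::=p\mid\bot\mid\varphi\land\varphi\mid\varphi\lor\varphi\mid\varphi\to\varphi\mid\otimes^k_n(\varphi_1,\dots,\varphi_n)\mid\mathsf K\varphi\mid\mathsf{Kh}\,\alpha\mid\forall p\,\varphi\mid[\varphi]\varphi .$$
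At a world, letters and Boolean connectives are classical, and $\otimes^k_n$ is true iff at least $k$ of its arguments are. The other clauses are:

| | iff |
|---|---|
| $\mathcal M,w\vDash\mathsf K\varphi$ | $\mathcal M,v\vDash\varphi$ for all $v\in W$ |
| $\mathcal M,w\vDash\mathsf{Kh}\,\alpha$ | some $r\in S(\alpha)$ lies in $R(v,\alpha)$ for all $v\in W$ |
| $\mathcal M,w\vDash\forall p\,\varphi$ | $\mathcal M[p\mapsto U],w\vDash\varphi$ for all $U\subseteq W$ |
| $\mathcal M,w\vDash[\chi]\varphi$ | $\mathcal M,w\vDash\chi$ implies $\mathcal M_\chi,w\vDash\varphi$ |

Here $\mathcal M[p\mapsto U]$ resets $V(p)$ to $U$, and $\mathcal M_\chi$ is the submodel on the worlds satisfying $\chi$. We put $\widehat{\mathsf K}=\neg\mathsf K\neg$ and $\exists p=\neg\forall p\neg$. A formula is *static* if it contains no $\mathsf{Kh}$, no announcement and no tensor.

## 4 Expressivity

For $r\in S(\alpha)$ let $|r|=\{w\in W: r\in R(w,\alpha)\}$. The formula and the model will be clear from the context.

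**Lemma 5.** *$s\Vdash\alpha$ iff $s\subseteq|r|$ for some $r\in S(\alpha)$.*

*Proof.* We use induction on the formula. For letters, $\bot$, $\land$ and $\lor$, the claim follows from
$$|p|=V(p),\quad|\bot|=\varnothing,\quad|(x,y)|=|x|\cap|y|,\quad|(x,0)|=|x|,\quad|(y,1)|=|y|.$$

Consider $\alpha\to\beta$. By the induction hypothesis, the substates of $s$ supporting $\alpha$ are the subsets of the sets $s\cap|x|$ with $x\in S(\alpha)$. Hence, by the hypothesis for $\beta$, we have $s\Vdash\alpha\to\beta$ iff for each $x$ there is an $f(x)\in S(\beta)$ with $s\cap|x|\subseteq|f(x)|$. These inclusions together say that $s\subseteq|f|$.

Consider $\otimes^k_n(\alpha_1,\dots,\alpha_n)$. If $t_1,\dots,t_n$ witness support at $s$, choose $r_i$ with $t_i\subseteq|r_i|$. Then $s\subseteq|(r_1,\dots,r_n)|$. Conversely, given this inclusion, the sets $t_i=s\cap|r_i|$ witness support. ∎

In particular, support passes to subsets, and $\varnothing$ supports every formula. Also, whether $s\Vdash\alpha$ depends only on the values of the letters of $\alpha$ on $s$.

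**Theorem 6 (Interpretation).** *$\mathcal M,w\vDash\mathsf{Kh}\,\alpha$ iff $W\Vdash\alpha$. Consequently, $\Gamma\Vdash\alpha$ iff $\{\mathsf{Kh}\,\gamma:\gamma\in\Gamma\}\vDash\mathsf{Kh}\,\alpha$. In particular, $\mathbf{InqB}^\otimes=\{\alpha\in\mathbf{PL}^\otimes:\ \vDash\mathsf{Kh}\,\alpha\}$.*

*Proof.* The first claim is Lemma 5 with $s=W$. A state refuting $\Gamma\Vdash\alpha$ is non-empty, so it may be taken to be the whole domain of a model. The second claim therefore follows from the first. ∎

**Theorem 7 (Expressivity).** *Every propositional formula is equivalent to a tensor-free one.*

*Proof.* For $r\in S(\alpha)$, membership in $|r|$ is a fixed truth function of the letters of $\alpha$. Express it classically by a formula $\rho_r$ built from letters with $\bot,\land,\to$. By Definition 3, such a formula has exactly one potential resolution, which is actual just where the formula is classically true. So Lemma 5 gives $s\Vdash\rho_r$ iff $s\subseteq|r|$. By the same lemma, $\alpha$ is equivalent to $\bigvee_{r\in S(\alpha)}\rho_r$. ∎

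The dependence atom ${=}(p_1,\dots,p_m,q)$ is equivalent to $\bigwedge_i(p_i\lor\neg p_i)\to(q\lor\neg q)$. The dependence logics $\mathbf{PD}$, $\mathbf{PD}^\vee$ and $\mathbf{PID}$ each have the same expressive power as $\mathbf{InqB}$ [14]. Thus, as in [12], we obtain:

**Corollary 8.** *General tensors add no expressive power to $\mathbf{PD}$, $\mathbf{PD}^\vee$, $\mathbf{PID}$ or $\mathbf{InqB}$.*

## 5 Axiomatization

The system $\mathsf{S5KhPAL\Pi^+G}$ of [12] is as follows.

**Static axioms.** All instances of tautologies, the S5 schemata for $\mathsf K$, and
$$\begin{array}{ll}
\mathtt{DIST}&\forall p(\varphi\to\psi)\to(\forall p\,\varphi\to\forall p\,\psi)\\
\mathtt{SUB}&\forall p\,\varphi\to\varphi[\psi/p],\quad\psi\text{ free for }p\text{ in }\varphi\\
\mathtt{SU}&\exists p\,A(p),\quad\text{where }A(p):=p\land\forall q(q\to\mathsf K(p\to q))\\
\mathtt{BC}&\forall p\,\mathsf K\varphi\to\mathsf K\forall p\,\varphi
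\end{array}$$

**Tensor axioms.** $\otimes^k_n(\varphi_1,\dots,\varphi_n)\leftrightarrow\bigvee_{I\subseteq\{1,\dots,n\},\,\#I=k}\ \bigwedge_{i\in I}\varphi_i$.

**Announcement axioms** (cf. [10]).
$$\begin{array}{ll}
{[\chi]}a\leftrightarrow(\chi\to a)&a\in\mathbf P\cup\{\bot\}\\
{[\chi]}(\varphi\circ\psi)\leftrightarrow([\chi]\varphi\circ[\chi]\psi)&\circ\in\{\land,\lor,\otimes,\to\}\\
{[\chi]}\mathsf K\varphi\leftrightarrow(\chi\to\mathsf K[\chi]\varphi)\\
{[\chi]}\forall p\,\varphi\leftrightarrow\forall p[\chi]\varphi&p\text{ not in }\chi
\end{array}$$

**Know-how axioms.** The quantified letters are distinct and do not occur in $\alpha,\beta,\alpha_i$.
$$\begin{array}{l}
\mathsf{Kh}\,\alpha\to\mathsf K\alpha\qquad\mathsf Kp\to\mathsf{Kh}\,p\qquad\mathsf{Kh}\bot\leftrightarrow\bot\\
\mathsf{Kh}\,\alpha\to\mathsf K\,\mathsf{Kh}\,\alpha\qquad\neg\mathsf{Kh}\,\alpha\to\mathsf K\neg\mathsf{Kh}\,\alpha\\
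\mathsf{Kh}(\alpha\circ\beta)\leftrightarrow(\mathsf{Kh}\,\alpha\circ\mathsf{Kh}\,\beta)\qquad\circ\in\{\land,\lor\}\\
\mathsf{Kh}(\alpha\to\beta)\leftrightarrow\mathsf K\forall p\,[p]\,(\mathsf{Kh}\,\alpha\to\mathsf{Kh}\,\beta)\\
\mathsf{Kh}(\alpha\otimes\beta)\leftrightarrow\exists p\,\mathsf K([p]\mathsf{Kh}\,\alpha\land[\neg p]\mathsf{Kh}\,\beta)\\
\mathsf{Kh}\otimes^k_n(\alpha_1,\dots,\alpha_n)\leftrightarrow\exists p_1\cdots\exists p_n\big(\mathsf K\otimes^k_n(p_1,\dots,p_n)\land\bigwedge_i\mathsf K[p_i]\mathsf{Kh}\,\alpha_i\big)
\end{array}$$

**Rules.** Modus ponens, necessitation for $\mathsf K$, and:

- $\mathtt{GEN}$: from $\varphi\to\psi$ infer $\varphi\to\forall p\,\psi$, if $p$ is not free in $\varphi$;
- $\mathtt{rRE}$: replacement of provable equivalents outside the scope of $\mathsf{Kh}$.

The system $\mathsf{S5KhPAL\Pi^+}$ allows only the tensor $\otimes$ and omits the last know-how axiom. Everything below applies to both systems.

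**Remark.** Besides excluding capture, "free for $p$" is read as excluding free occurrences of $p$ under $\mathsf{Kh}$ or in the part $\theta$ of a subformula $[\chi]\theta$. Some such proviso is needed for soundness. The formulae $\forall p(\mathsf Kp\to\mathsf{Kh}\,p)$ and $\forall p[p]\mathsf Kp$ are valid, but their respective instances at $q\lor\neg q$ and $q\land\neg\mathsf Kq$ are not (cf. [7]). Our completeness proof uses $\mathtt{SUB}$ only for static formulae, so it does not depend on this reading.

In static formulae, $\mathtt{SUB}$, $\mathtt{GEN}$ and $\mathtt{rRE}$ allow bound letters to be renamed. We do this tacitly.

### 5.1 Provable equivalence

**Theorem 9 (Soundness).** *Every provable formula is valid.*

*Proof.* The axiom $\mathtt{SU}$ is witnessed at $w$ by $\{w\}$. The other static axioms, the tensor axioms and the rules follow directly from the truth clauses.

Both sides of an announcement axiom hold where $\chi$ fails. Where $\chi$ holds, the axiom restates a truth clause in $\mathcal M_\chi$. For $\forall p$, note that resetting $p$ leaves the domain of $\mathcal M_\chi$ unchanged.

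For the know-how axioms, Theorem 6 lets us read $\mathsf{Kh}\,\alpha$ as $W\Vdash\alpha$. If $W\Vdash\alpha$, then every singleton supports $\alpha$. On singletons the support clauses are the classical ones, so $\mathsf K\alpha$ holds. The two introspection axioms hold because the truth of $\mathsf{Kh}\,\alpha$ does not depend on the world.

The remaining axioms are the support clauses at $W$. Indeed, after an announcement with truth set $t\neq\varnothing$, the formula $\mathsf{Kh}\,\alpha$ says that $t\Vdash\alpha$. As $\varnothing$ supports everything, the last three right-hand sides say:

- every $t\subseteq W$ supporting $\alpha$ supports $\beta$;
- some $t$ supports $\alpha$ while $W\setminus t$ supports $\beta$;
- there are $t_i\Vdash\alpha_i$ covering each world at least $k$ times.

The second condition is equivalent to $W\Vdash\alpha\otimes\beta$ because support passes to subsets. ∎

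**Lemma 10.** *Every formula is provably equivalent to a static one.*

*Proof.* Let $\mathcal C$ be the class of formulae with this property. By $\mathtt{rRE}$ and the tensor axioms, $\mathcal C$ is closed under the connectives, $\mathsf K$ and $\forall p$.

It is also closed under forming $[\chi]\psi$. By $\mathtt{rRE}$ we may assume that $\chi$ and $\psi$ are static, and that no bound letter of $\psi$ occurs in $\chi$. The announcement axioms then give $[\chi]\psi\in\mathcal C$ by induction on $\psi$.

Finally, $\mathsf{Kh}\,\alpha\in\mathcal C$ by induction on $\alpha$. We have $\vdash\mathsf{Kh}\,p\leftrightarrow\mathsf Kp$ and $\vdash\mathsf{Kh}\bot\leftrightarrow\bot$. For compound $\alpha$, an axiom expresses $\mathsf{Kh}\,\alpha$ by the operations above, starting from letters, $\bot$ and formulae $\mathsf{Kh}\,\beta$ with $\beta$ a proper subformula of $\alpha$. ∎

By soundness, the full language is therefore exactly as expressive as its static fragment.

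### 5.2 Completeness

A Henkin construction controls only the sets named by letters, whereas $\forall p$ ranges over all sets. The next lemma closes this gap.

**Lemma 11.** *Suppose that $\{V(r):r\in\mathbf P\}$ contains all singletons and is closed under Boolean operations. If $\varphi$ is static and $\mathcal M,w\vDash\exists p\,\varphi$, then $\mathcal M[p\mapsto V(r)],w\vDash\varphi$ for some letter $r$.*

*Proof.* Let $Q$ be a finite set of letters. In any model, each truth assignment to $Q$ determines a *cell*, the possibly empty set of worlds realizing it. For arbitrary pointed models, write $(\mathcal N,v)\sim_{Q,d}(\mathcal N',v')$ if $v$ and $v'$ agree on $Q$, and any two corresponding cells have equal size or both have size at least $2^d$. We claim:

> $(*)$ If $(\mathcal N,v)\sim_{Q,d+1}(\mathcal N',v')$ and $p\notin Q$, then for every set $U$ of worlds of $\mathcal N$ there is a set $U'$, finite or cofinite within each $Q$-cell of $\mathcal N'$, with $(\mathcal N[p\mapsto U],v)\sim_{Q\cup\{p\},d}(\mathcal N'[p\mapsto U'],v')$.

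Let $C,C'$ be corresponding cells. The set $U$ cuts $C$ into parts $X,Y$, named so that $\#X\le\#Y$. Cut $C'$ into $X',Y'$ with $\#X'=\min(\#X,2^d)$. If $\#C<2^{d+1}$, corresponding parts have equal size. Otherwise $Y$ and $Y'$ both have at least $2^d$ elements. If $v\in C$, the counterpart of the part containing $v$ is non-empty, so by permuting $C'$ we can put $v'$ in it. Let $U'$ be the union of the counterparts of the parts $C\cap U$. This proves $(*)$.

Pointed models related by $\sim_{Q,d}$ agree on all static formulae with free letters in $Q$ and quantifier depth at most $d$. This follows by induction on length. The atomic and Boolean cases are immediate. For $\mathsf K$, the same cells are non-empty in the two models, so each world of either model is related to a world of the other. For $\forall p$, rename $p$ out of $Q$ and use $(*)$ in both directions.

Now let $U$ witness $\mathcal M,w\vDash\exists p\,\varphi$. Let $Q$ be the set of free letters of $\exists p\,\varphi$, and $d$ the quantifier depth of $\varphi$. Apply $(*)$ with $(\mathcal M,w)$ on both sides. The resulting $U'$ is again a witness. It is a finite Boolean combination of singletons and sets $V(q)$, so it equals some $V(r)$. ∎

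**Lemma 12.** *Every consistent static formula $\varphi_0$ is satisfiable.*

*Proof.* All formulae in this proof are static. Starting from $\{\varphi_0\}$, add for each formula $\exists p\,\varphi$ in turn an implication $\exists p\,\varphi\to\varphi[r/p]$ with $r$ fresh. By $\mathtt{GEN}$, each addition preserves consistency. Extend the result to a maximal consistent set $\Sigma$. For $p$ not in $\nu$, the axiom $\mathtt{BC}$ gives $\vdash\widehat{\mathsf K}(\nu\land\exists p\,\varphi)\to\exists p\,\widehat{\mathsf K}(\nu\land\varphi)$. Hence, renaming $p$ if necessary,
$$\widehat{\mathsf K}(\nu\land\exists p\,\varphi)\in\Sigma\ \Longrightarrow\ \widehat{\mathsf K}(\nu\land\varphi[r/p])\in\Sigma\text{ for some letter }r.\tag{H}$$

For each formula $\nu$ put $w_\nu=\{\theta:\mathsf K(\nu\to\theta)\in\Sigma\}$. This set is closed under provable consequence. It contains $\nu$ and every $\theta$ with $\mathsf K\theta\in\Sigma$. Moreover,
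$$\neg\theta\notin w_\nu\iff\widehat{\mathsf K}(\nu\land\theta)\in\Sigma.\tag{D}$$
Let $W$ consist of those sets $w_\nu$ that are maximal consistent. Put $\|\varphi\|=\{w\in W:\varphi\in w\}$ and $V(p)=\|p\|$. The map $\|\cdot\|$ respects the Boolean connectives. We need four further facts.

**(1)** *If $\widehat{\mathsf K}\varphi\in\Sigma$, then $\|\varphi\|\ne\varnothing$.*

By $\mathtt{SU}$ and (H), we have $\widehat{\mathsf K}\nu\in\Sigma$ for some $\nu=\varphi\land A(r)$. So $w_\nu$ is consistent and contains $\varphi$. For any $\theta$, $\mathtt{SUB}$ and $\vdash\nu\to r$ give $\vdash\nu\land\theta\to\mathsf K(\nu\to\theta)$. By S5, $\vdash\widehat{\mathsf K}(\nu\land\theta)\to\mathsf K(\nu\to\theta)$. By (D), $\neg\theta\notin w_\nu$ therefore implies $\theta\in w_\nu$. Thus $w_\nu\in\|\varphi\|$.

Since $\widehat{\mathsf K}\varphi_0\in\Sigma$, we get $\|\varphi_0\|\neq\varnothing$. In particular, $\mathcal M=\langle W,V\rangle$ is a model.

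**(2)** *$\|\mathsf K\varphi\|=W$ if $\|\varphi\|=W$, and $\|\mathsf K\varphi\|=\varnothing$ otherwise.*

If $\mathsf K\varphi\in\Sigma$, then also $\mathsf{KK}\varphi\in\Sigma$, so every world contains $\varphi$ and $\mathsf K\varphi$. If not, $\Sigma$ contains $\mathsf K\neg\mathsf K\varphi$ and $\widehat{\mathsf K}\neg\varphi$. Then $\|\mathsf K\varphi\|=\varnothing$, and $\|\varphi\|\ne W$ by (1).

**(3)** *$\|\exists p\,\varphi\|=\bigcup_{r\in\mathbf P}\|\varphi[r/p]\|$.*

The inclusion $\supseteq$ follows from $\mathtt{SUB}$. For $w_\nu\in W$, the left side of (D) means $\theta\in w_\nu$, so the inclusion $\subseteq$ is (H).

**(4)** *$\mathcal M$ satisfies the hypothesis of Lemma 11.*

For $p$ not in $\varphi$, $\mathtt{SUB}$ gives $\vdash\exists p\,\mathsf K(p\leftrightarrow\varphi)$. So $\mathsf K(r\leftrightarrow\varphi)\in\Sigma$ for some $r$, and $\|\varphi\|=V(r)$. The sets $V(r)$ are thus exactly the sets $\|\varphi\|$, which are closed under Boolean operations. Next, let $w_\nu\in W$. Every world contains $\nu\to\theta$ for all $\theta\in w_\nu$. So a world containing $\nu$ includes $w_\nu$, and equals it by maximality. Hence $\{w_\nu\}=\|\nu\|$.

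We now show that $\mathcal M,w\vDash\varphi$ iff $\varphi\in w$, by induction on the length of $\varphi$. The atomic and Boolean cases are immediate, and (2) handles $\mathsf K$. For the quantifier,
$$\begin{aligned}
\forall p\,\varphi\in w&\iff\varphi[r/p]\in w\text{ for all }r&&\text{by (3) for }\neg\varphi\\
&\iff\mathcal M[p\mapsto V(r)],w\vDash\varphi\text{ for all }r&&\text{by the induction hypothesis}\\
&\iff\mathcal M,w\vDash\forall p\,\varphi&&\text{by (4) and Lemma 11 for }\neg\varphi.
\end{aligned}$$
So $\varphi_0$ holds at every world of the non-empty set $\|\varphi_0\|$. ∎

**Theorem 13 (Completeness).** *Each of $\mathsf{S5KhPAL\Pi^+}$ and $\mathsf{S5KhPAL\Pi^+G}$ proves every valid formula of its language.*

*Proof.* If $\varphi$ is unprovable, then by Lemma 10, $\neg\varphi$ is provably equivalent to a consistent static formula. That formula is satisfiable by Lemma 12. By soundness, so is $\neg\varphi$. ∎

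## 6 Uniform Definability of General Tensors

**Definition 14 (Uniform definability [13]).** The connective $\otimes^k_n$ is *uniformly definable* in $\mathbf{InqB}^\otimes$ if there is a $\zeta(p_1,\dots,p_n)\in\mathbf{PL}^\otimes$, possibly containing further letters, such that $\zeta(\alpha_1,\dots,\alpha_n)$ is equivalent to $\otimes^k_n(\alpha_1,\dots,\alpha_n)$ for all $\alpha_1,\dots,\alpha_n\in\mathbf{PL}^\otimes$.

In a model with four worlds, say that $\alpha$ has *capacity* $a\in\{0,\dots,4\}$ if the states supporting $\alpha$ are exactly those of size at most $a$.

**Lemma 15.** *The formulae of even capacity are closed under $\land,\lor,\otimes,\to$.*

*Proof.* If $\alpha$ and $\beta$ have capacities $a$ and $b$, their compounds have the following capacities:

| $\alpha\land\beta$ | $\alpha\lor\beta$ | $\alpha\otimes\beta$ | $\alpha\to\beta$ |
|---|---|---|---|
| $\min(a,b)$ | $\max(a,b)$ | $\min(a+b,4)$ | $4$ if $a\le b$, and $b$ otherwise |

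For the last entry, $s$ fails to support $\alpha\to\beta$ iff it has a subset $t$ with $b<\#t\le a$. This happens iff $b<a$ and $b<\#s$. ∎

**Theorem 16.** *$\otimes^k_n$ is uniformly definable in $\mathbf{InqB}^\otimes$ iff $k=1$ or $k=n$.*

*Proof.* By Definition 2, $p_1\otimes\dots\otimes p_n$ defines $\otimes^1_n$, and $p_1\land\dots\land p_n$ defines $\otimes^n_n$.

Suppose that $\zeta$ defines $\otimes^k_n$, where $1<k<n$. Take $W=\{1,2,3,4\}$. For the two-element sets $e\subseteq W$, choose distinct letters $q_e$ not in $\zeta$ and put $V(q_e)=e$. Make all other letters false everywhere. Then $\delta=\bigvee_eq_e$ has capacity $2$ and $\top$ has capacity $4$, while $\bot$ and the letters of $\zeta$ have capacity $0$. Let
$$\vec\alpha=(\delta,\delta,\delta,\underbrace{\top,\dots,\top}_{k-2},\underbrace{\bot,\dots,\bot}_{n-k-1}).$$
By Lemma 15, $\zeta(\vec\alpha)$ has even capacity.

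Every three-element state $s$ supports $\otimes^k_n(\vec\alpha)$: assign its three two-element subsets to the copies of $\delta$, assign $s$ to each $\top$, and assign $\varnothing$ to each $\bot$. But $W$ does not support it. The sizes of the witnesses would have to sum to at least $4k$, and they sum to at most $6+4(k-2)=4k-2$. So $\otimes^k_n(\vec\alpha)$ has capacity $3$, a contradiction. ∎

**Remark.** The undefinability argument also applies to $\mathbf{InqB}$ and to the dependence logics of Corollary 8, with contexts as in [13]. Negated letters and dependence atoms in $\zeta$ have capacity $4$. In $\mathbf{PD}$, which lacks $\lor$, let the worlds carry the four valuations of two fresh letters $q,q'$, and take $\delta=c\otimes c$, where $c$ is ${=}(q)\land{=}(q')$. This way of bounding the size of a team comes from [14]. In the epistemic language, by contrast, the tensor axioms and the last know-how axiom express every $\otimes^k_n$ uniformly.

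## 7 Conclusions and future work

The results of [12] rest on three elementary facts. A state supports a formula when one resolution is correct throughout it (Lemma 5). A propositional quantifier needs only sets that are finite or cofinite in each cell (Lemma 11). The binary connectives preserve even capacity (Lemma 15). It would be interesting to know whether capacities on larger models suffice to determine which general tensors uniformly define which others.
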